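# The Transducer Degrees are Rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-state transducers order infinite words by complexity. The resulting partial order of transducer degrees is a finite-memory counterpart of the Turing degrees. We prove that this order is rigid: its only automorphism is the identity. No definability or measurability assumption is made on the automorphism. The proof first recognises the degrees of disjunctive words from the order alone. It then recovers from the order the timing of transductions, the positions in a word, and finally the letters at these positions.

**Keywords:** finite-state transducers, infinite words, degrees, automorphisms, disjunctive words

## 1 Introduction

A device that rewrites an endless stream of symbols with a fixed amount of memory is a finite-state transducer. Write $x\ge y$ if such a device turns the infinite word $x$ into the infinite word $y$. Words that can be turned into each other form a *degree*, and $\ge$ orders the degrees [5, 8]. The construction resembles that of the Turing degrees, but it already makes fine distinctions among computable words.

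Endrullis, Karhumäki, Klop and Saarela [6] compare the two orders property by property, and construct infinitely many atoms in the transducer degrees. We pursue this comparison by asking how much an order remembers about its elements. Can the degrees be permuted without disturbing it? For the classical reducibilities the answers differ sharply.

1. The many-one degrees have $2^{2^{\aleph_0}}$ automorphisms; see [13].
2. An automorphism of the truth-table degrees that is induced by a Baire measurable map is trivial [10].
3. The Turing degrees have at most countably many automorphisms, each induced by an arithmetical map [16]. A recent preprint deduces from this that they are rigid [14].

We know of no earlier result on this question for transducer degrees. The methods for Turing degrees rest on joins, and on machines that can run arbitrary decoding procedures. Transducers cannot run such procedures, and two transducer degrees need not have a join [7].

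**Our contribution.** We determine the automorphisms of the transducer degrees.

**Theorem 1.** *Every automorphism of the partial order of transducer degrees is the identity.*

The main obstacle is that a word may carry a second, delayed copy of one of its transducts. An inequality between degrees therefore says nothing about timing. We overcome this with *disjunctive* words, those in which every finite word occurs. A transducer can hide data among the factors of such a word. Whether there is room for hiding turns out to be visible in the order (Sections 5 and 6), and two decodings that drift apart always create such room. It follows that automorphisms preserve certain clocks (Section 7).

With two clocks running at different speeds, an automorphism induces a map on sets of positions that commutes with translations and dilations. This map must be the identity (Section 8). So a large class of degrees is fixed, and Section 9 extends the conclusion to all degrees.

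**Further related work.** Atoms and small initial segments are studied in [4, 5, 6, 9]. Korneeva [11], working with asynchronous automata, obtains a continuum of atoms and all finite chains as initial segments. Related hierarchies arise from Mealy machines [1, 15] and cellular automata [17].

Some of our tools are standard. Lemma 3 is folklore; see [2]. Lemma 4 uses the Fischer presentation of a sofic shift [12], and Lemma 11 uses the twinning argument of Choffrut [3]. The plan of bounding $\pi^{-1}(x)$ by $x$ together with generic information, and then removing that information, also appears in [14].

## 2 Preliminaries

A *transducer* $T$ is a complete deterministic finite automaton whose transitions output finite, possibly empty, words. Its output on $x$ is $T(x)$. For infinite words over finite alphabets, $x\ge y$ means that $y=T(x)$ for some $T$. We then call $y$ a *transduct* of $x$. Equivalence is denoted by $\equiv$.

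Every degree contains a binary word and has countably many degrees below it. The bottom degree $\mathbf 0$ consists of the ultimately periodic words. All other words are called *nonzero*. We write $[u,x]$ for an interval of degrees. For an automorphism $\pi$, we let $\pi(x)$ be a word of our choice in the image of the degree of $x$.

Two words are *comparable* if one is a prefix of the other. The word $\operatorname{zip}(x_1,\dots,x_k)$ has $n$-th letter $(x_1(n),\dots,x_k(n))$. The *interleaving* of two transducers runs both on the same input and writes their outputs, over disjoint alphabets, as they are produced. "Almost all" means all but finitely many.

We use Cohen genericity in its arithmetical form [13]. A sequence of choices from countable sets is *generic over* a countable set of parameters if it lies on the boundary of no open set that is arithmetical in finitely many of them. Generic sequences form a comeagre set that is closed under finite changes. We need two consequences.

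- If infinitely many prefixes of a generic sequence can be extended into an arithmetical open set, then the sequence lies in that set.
- An arithmetical statement that holds for a generic sequence holds for all generic sequences that share a sufficiently long prefix with it.

## 3 Disjunctive Words

A *graph* is a finite strongly connected directed multigraph. Paths are words over its edges, and a *loop* is a nonempty closed path. A *labelling* assigns a finite word to each edge. A path is *silent* if its label is empty.

**Definition 2.** An infinite path in a graph is *full* if every finite path occurs in it, and hence occurs infinitely often. We write $\mathfrak D$ for the set of degrees of full paths.

The full paths of one-vertex graphs are the disjunctive words.

**Lemma 3.** *Let a finite automaton read a full path in $K$, and annotate every edge with the current state. After a finite prefix, the result is a full path in a graph $\hat K$, called a cover of $K$. Paths of $K$ lift to $\hat K$ from every vertex above their start, and lifts of full paths are full.*

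*Proof.* Consider the product of $K$ with the automaton. Some path of $K$ drives every state into a strongly connected component that no edge leaves: treat the states one after another and concatenate. So the run enters such a component $\hat K$. In the same way, for each path $\omega$ of $\hat K$ there is a path of $K$ all of whose lifts to $\hat K$ contain $\omega$. ∎

Thus finitely many transducers on a full path can be regarded as labellings of one graph. We do so freely, ignoring finite prefixes. By subdividing edges we can make all labels have length at most one.

**Lemma 4.** *The set $\mathfrak D$ is downward closed. Its nonzero members are the degrees of disjunctive binary words.*

*Proof.* Let $z$ be the label of a full path. Its factors form the language of an irreducible sofic shift. Such a shift has a strongly connected deterministic presentation with a synchronising word [12, §3.3]. After an occurrence of this word, $z$ determines a path in the presentation. This path is equivalent to $z$. It is full, because every finite path is the end of one whose label begins with the synchronising word.

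Now consider a full path in a graph that is not a cycle. At each vertex, encode the outgoing edges by a complete binary prefix code. This gives an equivalent disjunctive binary word. ∎

We next introduce the notions of timing that we shall recover from the order.

**Definition 5.** A *decoding* of $u$ from $x$ is a transducer $T$ with $T(x)=u$.

- Two decodings are *synchronous* if the lengths of their outputs on prefixes of $x$ have bounded difference.
- A decoding, or a pair of decodings, is *steady* if the stretches of $x$ on which nothing is output have bounded length.
- A nonzero $u\le x$ is *tied* in $x$ if all its decodings are synchronous. It is a *clock* of $x$ if they are also steady.

On a full path, synchrony means that every loop has labels of equal length. Steadiness means that no loop is silent.

**Example 6.** Suppose that $x(2n)=x(n)$ for all $n$. Then both the identity and the deletion of every second letter decode $x$ from itself. Such a word can be disjunctive, so even a disjunctive word need not be tied in itself.

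If $u$ has a steady decoding from $z$, then
$$z\equiv\operatorname{zip}(u,w),\tag{1}$$
where $w(n)$ is the block of $z$ read between the outputs $u(n-1)$ and $u(n)$.

**Lemma 7.** *Let $x$ be a full path.*

1. *For two synchronous decodings of the same word there is a constant $C$ with the following property. On every finite path extending a sufficiently long prefix of $x$, their outputs are comparable and differ in length by at most $C$.*
2. *Let $u\le z\le x$. If $u$ is tied in $x$, then $u$ is tied in $z$ and $z$ is tied in $x$. The same holds for clocks.*

*Proof.* (1) In a cover, the difference of the output lengths is a function of the vertex. Let $C$ bound it. Let $\omega$ continue a long prefix $\sigma$ of $x$, and take a suffix $\sigma_0$ of $\sigma$ whose labels are both longer than $C$. The path $\sigma_0\omega$ occurs in $x$, with the same alignment of the outputs. So the outputs agree where they overlap.

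(2) Decodings from $z$ can be composed with a decoding of $z$ from $x$, so $u$ is tied in $z$. Let $E$ decode $u$ from $z$, and suppose that the decodings $T_1,T_2$ of $z$ are not synchronous. There is a loop $\kappa$ with $|T_1\kappa|\ne|T_2\kappa|$. After combining it with another loop, we may assume that it is silent for neither $ET_1$ nor $ET_2$.

In an occurrence of $\kappa^{3r}$, the output lengths differ by at least $r/2$ after $r$ or after $2r$ repetitions. The last $r/2$ letters of the longer output were written during these repetitions, so $E$ produces linearly many letters from them. Hence $ET_1$ and $ET_2$ are not synchronous, a contradiction.

Finally, if a composition of decodings is steady, then so are both factors. ∎

In particular, for words in $\mathfrak D$ these notions depend only on degrees. For tied words, steadiness is a property of the order.

**Lemma 8.** *Let $u$ be tied in $x\in\mathfrak D$. Then $u$ is a clock of $x$ if and only if $[u,x]$ is an upper semilattice.*

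*Proof.* Let $u$ be a clock. By (1), two members of the interval have the form $\operatorname{zip}(u,w_1)$ and $\operatorname{zip}(u,w_2)$. Any common upper bound in the interval decodes their copies of $u$ synchronously. So $\operatorname{zip}(u,w_1,w_2)$ is their join.

Otherwise, let $\lambda$ be a loop that is silent for $u$. Let $\kappa$ be a loop at the same vertex that outputs $k>0$ letters. Pass to the cover that counts letters of $u$ modulo $2k$. We may assume that $\kappa$ exchanges a vertex $v_0$ of count $0$ with a vertex $v_1$ of count $k$. Consider the following transducts, each of which also outputs $u$.

- The word $z_1$ records the silent edges traversed at count $0$.
- The word $z_2$ records, on leaving count $k$, the number of silent edges just traversed, modulo $2|\lambda|$.
- The word $Z_d$ records both, but writes each number $d$ letters of $u$ late.

Every $Z_d$ is above $z_1$ and $z_2$. Suppose that these have a join $L$. Let $C$ be a constant from Lemma 7(1) comparing the given decodings of $z_1,z_2$ with decodings through $L$. Take $r>C$ and $d>(2r+1)k$. After a long prefix $\sigma$ of $x$ ending in $v_1$, consider the two paths
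$$\sigma\,\kappa^{2r+1}\lambda\lambda\lambda\cdots\qquad\text{and}\qquad \sigma\,\lambda\,\kappa^{2r+1}\lambda\lambda\lambda\cdots .$$
The transducer for $Z_d$ has the same output on both. The transducer for $L$ has infinite output on both, because the one for $z_1$ has. As $L\le Z_d$, Lemma 7(1) shows that these two infinite outputs are equal. But the two outputs for $z_2$ differ at a position followed by more than $C$ letters. This is a contradiction. ∎

For $z,z'$ tied in $x\in\mathfrak D$, write $z\preceq z'$ if every loop silent for $z'$ is silent for $z$. Equivalently, boundedly many letters of $z$ are output between consecutive letters of $z'$. Note that $z\le z'$ implies $z\preceq z'$.

**Corollary 9.** *We have $z\preceq z'$ if and only if there is $z''$ with $z,z'\le z''\le x$ such that $[z',z'']$ is an upper semilattice.*

*Proof.* Apply Lemma 8. In the forward direction, take the interleaving for $z''$. ∎

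## 4 Generic Paddings

Our supply of words with controlled decodings comes from inserting generic material.

**Definition 10.** Let $x$ be a full path in $K$. For each edge $e$, let $L_e$ be a nonempty regular language over fresh letters. A *padding* of $x$ is a word $\hat x=\prod_n x(n)w_n$ with $w_n\in L_{x(n)}$. It is *generic* if $(w_n)$ is generic over $x$ and any further parameters specified.

A padding is a path in the *padding graph*, whose vertices consist of an edge $e$ and a state of a trim deterministic automaton for $L_e$. Generic paddings are full in this graph. Erasing the fresh letters is called *projection*.

Let $T$ be a transducer with $T(\hat x)$ nonzero, regarded as a labelling of a cover. Call $T$ *blind* if any two paths with the same start and the same projection have comparable labels. Otherwise call it *sensitive*.

**Lemma 11.** *Let $\hat x$ be a generic padding of $x$, and let $z=T(\hat x)$ be nonzero.*

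1. *If $T$ is blind, then $z\le x$, and $T$ is synchronous with the projection followed by a decoding of $z$ from $x$.*
2. *If $T$ is sensitive, then $z$ is not arithmetical in the parameters, and $z$ is tied in $\hat x$.*

*Proof.* (1) We claim that paths with the same start and projection have labels of boundedly different lengths. Such pairs of paths are traced by a finite automaton. If the claim fails, pumping gives pairs $\xi_1\lambda_1^r$, $\xi_2\lambda_2^r$ with $|T\lambda_1|>|T\lambda_2|$.

Any continuation $\eta$ of the second path can be matched by a continuation of the first with the same projection. Taking $r$ large, we see that $T(\eta)$ is a factor of $T(\xi_1\lambda_1\lambda_1\cdots)$. So all factors of a suffix of $z$ are factors of one ultimately periodic word, which is impossible. This proves the claim.

Now follow a long prefix of $\hat x$, and from then on pad each edge $e$ with a fixed word of $L_e$. Feeding this to $T$ gives the required decoding from $x$.

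(2) Infinitely many prefixes of $\hat x$ have two extensions with incomparable outputs. By genericity, $z$ differs from every word arithmetical in the parameters. By (1), every decoding $T'$ of $z$ is therefore sensitive.

Suppose that $T$ and $T'$ have labels of different lengths on a loop $\kappa$. Let $\eta$ be a loop at the same vertex that contains a witness of sensitivity for each of them. The paths $\eta\kappa^r\eta$ occur in $\hat x$. So one decoding, say $T'$, is arbitrarily far ahead at the start of infinitely many occurrences of $\eta$. There we can extend the padding so that $T$ contradicts what $T'$ has already written. Genericity gives $T(\hat x)\neq T'(\hat x)$, a contradiction. ∎

**Definition 12.** A nonzero $x\in\mathfrak D$ is *plain* if all its nonzero transducts are tied in it.

Lemmas 7 and 11 give the following.

**Corollary 13.** *Nonzero transducts of plain words are plain. A nonzero generic padding of a plain word, or of $000\cdots$, is plain. In particular, generic words are plain.* ∎

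## 5 The Disjunctive Degrees are Invariant

We show that $\mathfrak D$ can be recognised from the order. Let $\mathcal P$ be a countable set of pairs of degrees. A *$\mathcal P$-bound* is a degree above both members of some pair in $\mathcal P$.

**Definition 14.** A *$\mathcal P$-jammer* for a full path $x$ consists of

- a transducer $T$ such that $T(x)$ is a full path in a graph $H$,
- two labellings of $H$ that map $T(x)$ to binary words whose degrees form a pair in $\mathcal P$, and
- distinct loops $\alpha,\beta$ of equal length at a vertex $v$ of $H$, silent for both labellings.

It *marks* $n$ if the output of $T$ on the first $n$ edges of $x$ ends in $v$. We call $x$ *$\mathcal P$-jammed* if finitely many jammers together mark almost all $n$.

At a marked time, data can be written with $\alpha$ and $\beta$ without creating new factors.

**Lemma 15.** *If $x$ is $\mathcal P$-jammed, then every $y\ge x$ is Turing computable from finitely many of its transducts that are $\mathcal P$-bounds in $\mathfrak D$.*

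*Proof.* To each jammer attach a *filter*. It reads a path of $H$, copies its edges, and keeps a mode in $\{0,1\}$. Whenever it has just copied an edge ending in $v$, it collects the next $|\alpha|$ edges as a block. If the block is $\alpha$ or $\beta$, it is deleted and the mode becomes $0$ or $1$, respectively. Any other block is copied as a whole.

Whenever the input of the filter ends in $v$, so does its output. Moreover, every finite path of $H$ is output infinitely often entirely in mode $0$. Indeed, extend it to a loop at $v$, insert $\alpha$ at each visit to $v$, and apply Lemma 3. The same holds for mode $1$.

Let $y$ be binary. For each jammer and each mode, define a transducer on $y$ as follows. It decodes $x$, applies $T$, and outputs what the filter outputs. In addition, it writes each letter of $y$ that is read at a marked time in the given mode, using $\alpha$ for $0$ and $\beta$ for $1$.

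The output is a path in $H$ with the same labels as $T(x)$. It is full, because nothing is inserted in the other mode. So it is a $\mathcal P$-bound in $\mathfrak D$. The same holds for the variant that writes $\beta$ for $0$ and $\alpha$ for $1$.

Comparing the two variants yields the subsequence of $y$ that was written. Almost every letter of $y$ belongs to one of these finitely many subsequences. The preceding letters determine which one, and the position in it. Hence the subsequences and a finite prefix compute $y$. ∎

**Theorem 16.** *A degree $s$ lies in $\mathfrak D$ if and only if the following holds.*

$(*)$ *For every $x$ there are a countable set $\mathcal C$ and uncountably many $y\ge x$ such that every $z\le y$ satisfies $z\ge s$ or $z\in\mathcal C$.*

*Hence every automorphism maps $\mathfrak D$ onto itself.*

*Proof.* Let $s\notin\mathfrak D$. A disjunctive word $x$ over $\{0,1,2\}$ is $\{(\mathbf 0,\mathbf 0)\}$-jammed by the identity, with $\alpha=0$ and $\beta=1$. No member of $\mathfrak D$ is above $s$. By Lemma 15, every $y$ as in $(*)$ is computable from finitely many members of $\mathcal C$. So $(*)$ fails.

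For $s=\mathbf 0$ the property is trivial. Let $s$ be binary and disjunctive, and let $x$ be arbitrary. We construct distinct words $y_Y\ge x$ for $Y\subseteq\mathbb N$ by filling a *hole* after each letter of $x$ with fresh letters.

Throughout the construction, infinitely many holes are *open*, and we keep two distinct words $a,b$ of equal length. Each open hole contains a word that may later be extended only by words of $\{a,b\}^*$. Initially all holes are open and empty, and $a,b$ are fresh letters.

At stage $j$, append $a$ or $b$ to the first open hole according to whether $j\in Y$, and close it. Then treat each state of the $j$-th transducer $T$ in turn, starting $T$ in that state just after this hole.

Extend the open holes successively so that, at the end of each, $T$ is in a closed strongly connected component of its action under $a$ and $b$. Keep infinitely many holes with the same end state, and close the others. Choose loops $\lambda,\mu\in\{a,b\}^*$ at this state beginning with $a$ and $b$, respectively. Replace $(a,b)$ by $(\lambda\mu,\mu\lambda)$. Later extensions no longer affect the states of $T$ outside the added words. The outputs $A,B$ of $T$ on the new $a,b$ have equal length.

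If $A=B$, the remaining output of $T$ will be independent of $Y$.

Suppose that $A\ne B$. Keep infinitely many open holes at whose ends the output lengths are congruent modulo $2|A|$. Let $D$ cut the output into blocks of length $2|A|$ aligned with these ends. It maps $AA$ to $0$ and $AB$ to $1$, and erases all other blocks. Between consecutive open holes, $DT$ outputs fixed finite words $J_0,J_1,\dots$.

Since $s$ is disjunctive, we can write $s=s_0J_0s_1J_1\cdots$. Append $s_i$ to the $i$-th open hole, coding $0$ by $aa$ and $1$ by $ab$. Then replace $(a,b)$ by $(ba,bb)$. Later extensions are erased by $DT$. So $DT$ outputs $s$ after a finite prefix.

Only the first step of each stage depends on $Y$. Hence every transduct of $y_Y$ is above $s$ or belongs to one fixed countable set. ∎

## 6 Detecting Synchrony in the Order

We now characterise jamming by the order, and use this to exclude decodings that drift apart. From here on, all members of pairs in $\mathcal P$ are nonzero.

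**Definition 17.** A degree $x$ is *$\mathcal P$-free* if there are a countable set $\mathcal C$ and uncountably many $y\ge x$ such that every $\mathcal P$-bound in $\mathfrak D$ below $y$ belongs to $\mathcal C$.

Freeness passes to smaller degrees. By Theorem 16, $x$ is $\mathcal P$-free if and only if $\pi(x)$ is $\pi(\mathcal P)$-free.

**Proposition 18.** *A full path $x$ is $\mathcal P$-free if and only if it is not $\mathcal P$-jammed.*

*Proof.* One direction follows from Lemma 15. Suppose that $x$ is not jammed. There are countably many jammers, so some infinite $Y_0\subseteq\mathbb N$ contains only finitely many marks of each.

List the binary words whose degrees occur in $\mathcal P$. For fresh letters $c,d$ and numbers $N_n$, put
$$p_n=(c^{N_n}d^{N_n})^{N_n},\qquad q_n=(c^{N_n}d^{2N_n})^{N_n}.$$
For $Y\subseteq Y_0$ let $x_Y=\prod_n h_n\,x(n)$, where $h_n=p_nq_np_n$ if $n\in Y$ and $h_n=p_np_nq_n$ otherwise. Let $\ell_n$ be the position at which $h_n$ begins.

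We choose $N_n$ inductively as a large multiple of $n!$. None of the first $n$ listed words is to contain a power $w^{\lfloor N_n/n\rfloor}$ with $1\le|w|\le n$ beginning by position $n(\ell_n+1)$. This is possible because these words are nonzero.

For any transducer and all large $n$, the words $p_n$ and $q_n$ induce one and the same idempotent map on states. Call a state *quiet* if the output on $p_n$ from this state is bounded in $n$. There are two cases.

- From a quiet state, the output on $p_n$ is eventually independent of $n$, and further copies of $p_n$ and $q_n$ output nothing.
- From any other state, the output on $p_n$ begins with $w'w^r$, where $w\neq\varepsilon$, the words $w',w$ have bounded length, and $r$ is linear in $N_n$. To see this, take the first repeated cycle that produces output.

Let $T(x_Y)$ be a $\mathcal P$-bound in $\mathfrak D$. We may assume that it is a full path in a graph $H$, that the pair is given by two labellings, and that $T$ remembers the last vertex of its output. By the choice of $N_n$, almost every $h_n$ is entered in a state that is quiet for $T$ composed with either labelling.

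Fix a large $n_0$. Let $\tilde T$ be the transducer on $x$ that simulates $T$ on $x_Y$, with $h_n$ replaced by $p_{n_0}$ for all $n\ge n_0$. It supplies this word immediately after $x(n-1)$. The simulation uses only transitions of the actual run. So $\tilde T(x)$ is a path in $H$, and it has the same two labels as $T(x_Y)$.

We claim that $\tilde T(x)$ is full. For large $n$, the outputs of $T$ on $h_n$ have only $O(L^2)$ factors of length $L$ in total. Indeed, by pumping, these factors already appear when $N_n$ is replaced by a suitable number of size $O(L)$. As $H$ is not a cycle, it has exponentially many paths. So some path $\gamma$ occurs in none of these outputs.

Given a path $\omega$, extend it on both sides to a path that begins and ends with $\gamma$. Consider a late occurrence of this path in $T(x_Y)$. The output on a non-quiet $h_n$ is very long and avoids $\gamma$, so it cannot meet $\omega$. Thus $\omega$ is produced along a stretch where all $h_n$ are entered in quiet states. Then $\tilde T$ produces it too, proving the claim.

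Let $s_n$ be the state of $T$ after the first $p_n$ in $h_n$. Let $\lambda_n,\mu_n$ be its outputs on $p_n,q_n$ from $s_n$. For large $n$ these are closed paths at the same vertex, silent for both labellings. If $\lambda_n\mu_n\neq\mu_n\lambda_n$, then $\tilde T$ and this vertex form a jammer that marks $n$.

There are finitely many vertices, so $\lambda_n\mu_n=\mu_n\lambda_n$ for almost all $n\in Y$. Hence $T(x_Y)=T(x_{Y'})$ for a finite $Y'$. The uncountably many words $x_Y$ therefore witness freeness. ∎

**Corollary 19.** *Let $\hat x$ be a generic padding of a full path $x$, and let $\mathcal P$ consist of pairs below $x$. Then $\hat x$ is $\mathcal P$-free in each of the following cases.*

1. *All decodings of pairs in $\mathcal P$ from $x$ are steady, and each $L_e$ is finite or contained in $c_1^*c_2^*$, for letters $c_1,c_2$.*
2. *Some padding of $x$ that is full in the same padding graph is $\mathcal P$-free.*

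*Proof.* A jammer for $\hat x$ decodes its pair blindly, by Lemma 11.

(1) These decodings are synchronous with a steady pair on $x$. So a stretch that is silent for both contains boundedly many edges of $x$. The output of the jammer on such a stretch is a product of boundedly many powers of words of bounded length. Such products have polynomially many factors of each length. They cannot account for all $2^r$ words in $\{\alpha,\beta\}^r$. Thus there is no jammer.

(2) Suppose that $\hat x$ is jammed, and regard the jammers as labellings of a common cover. Follow a long prefix of $\hat x$, and then the other padding. This path is full in the cover, and by blindness it yields the same pairs. Hence the same jammers jam it, contrary to Proposition 18. ∎

For plain $x$, let $\mathcal P(x)$ be the set of pairs of nonzero degrees below $x$ whose decodings form a steady pair.

**Proposition 20.** *Let $x$ be plain, and let $y\ge x$ be a $\mathcal P(x)$-free member of $\mathfrak D$. Then every clock of $x$ is tied in $y$.*

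*Proof.* Let $u$ be a clock of $x$, chosen binary and disjunctive. Let $y$ be a full path. Suppose that two decodings $D_1,D_2$ of $u$ from $y$ are not synchronous. We show that $y$ is jammed.

Fix a vertex $v$. There is a loop $\kappa$ at $v$ with, say, $|D_1\kappa|<|D_2\kappa|$. Choose a loop $\eta$ at $v$ that does not commute with $\kappa$, and such that $D_1\eta$ is a factor of no power of $D_2\kappa$. For large $r$, put
$$\alpha=\eta\kappa^r\eta\kappa^{r+1},\qquad \beta=\eta\kappa^{r+1}\eta\kappa^r .$$
Every long factor of a word in $D_2(\{\alpha,\beta\}^*)$ contains $(D_2\kappa)^r$. No word in $D_1(\{\alpha,\beta\}^*)$ contains it, since its copies of $D_1\eta$ are too close together. So these two sets have no long common factors.

Let $n_i=|D_i\alpha|=|D_i\beta|$, and choose residues $r_i$ modulo $n_i$. Cut $u$ into blocks of length $n_i$ at the positions congruent to $r_i$. Let $u_i$ result from deleting the blocks $D_i\alpha$ and $D_i\beta$. Both $u_i$ are nonzero. By the previous paragraph, the two deleting transducers form a steady pair. As $u$ is a clock of $x$, we get $(u_1,u_2)\in\mathcal P(x)$.

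Decode $u_i$ from $y$ through $D_i$, and pass to the cover that records the two unfinished blocks. Consider its vertex at which $y$ is at $v$ and both unfinished blocks are empty. If this vertex is visited infinitely often, then $\alpha,\beta$ are silent loops there, and we obtain a jammer. It marks the late times at which $y$ is at $v$ and the output length of each $D_i$ is congruent to $r_i$. The finitely many triples $(v,r_1,r_2)$ account for almost all times. ∎

## 7 Automorphisms Preserve Clocks

The image of a plain word is not yet known to contain anything generic. We first add generic bits to it without destroying freeness. This lets us apply Lemma 8 on both sides of the automorphism.

**Theorem 21.** *Let $\pi$ be an automorphism and let $x$ be plain. Then $\pi$ maps clocks of $x$ to clocks of $\pi(x)$. Moreover, all decodings of pairs in $\pi(\mathcal P(x))$ from $\pi(x)$ are steady.*

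*Proof.* Write $\mathcal P=\mathcal P(x)$ and $\mathcal Q=\pi(\mathcal P)$. Choose $X=\pi(x)$ binary and disjunctive.

*Step 1: a free generic padding of $X$.* For generic $g$, the word $\operatorname{zip}(x,g)$ is $\mathcal P$-free by Corollary 19(1). Applying $\pi$ gives uncountably many $\mathcal Q$-free full paths labelled by suffixes of $X$.

A labelled graph in which finite paths are determined by their ends and labels has only finitely many infinite paths with a given infinite label. So one of our full paths, say $X^+$, lies in a graph with two distinct paths having the same ends and label. We take all edge labels to have length at most one.

For a nonempty word $w$, let $m_w(v,v')\in\{0,1,2\}$ count the paths from $v$ to $v'$ with label $w$ and non-silent last edge. Here $2$ means "at least two". These matrices form a finite semigroup. Choose $\mu$ such that $m=m_\mu$ is an idempotent in its minimal ideal. Then every $m\,m_w\,m$ has a power equal to $m$.

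Suppose that $m(v,v)\geq1$. Some $w$ has $m_w(v,v)=2$, so $m(v,v)=2$. Since $m=m^r$ for all $r$, and long paths repeat a vertex, every nonzero entry of $m$ is $2$. Thus every path counted by $m$ has an alternative with the same ends and label.

Cut $X$ into blocks of length $|\mu|$. After each block equal to $\mu$, insert a bit saying whether the corresponding segment of $X^+$ is a designated path between its ends. This padding of $X$ is a transduct of $X^+$, so it is $\mathcal Q$-free. It is full, since segments can be replaced independently by their alternatives. By Corollary 19(2), a generic padding $X_1$ of the same kind is $\mathcal Q$-free. Also $X_1>X$.

*Step 2: an extension with control on both sides.* Let $y_1=\pi^{-1}(X_1)>x$. By Proposition 20, all clocks of $x$ are tied in $y_1$. We claim that there is $y$ with $x<y\le y_1$ of which $x$ is a clock.

If $y_1$ has no loop silent for $x$, take $y=y_1$. Otherwise, let $\lambda$ be such a loop. Let $y$ record with each letter of $x$ the number of edges read since the previous letter, modulo $2|\lambda|$. Inserting $\lambda$ changes this output without changing that for $x$. So $y\not\le x$ by Lemma 7(1).

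All clocks of $x$ are now clocks of $y$. Put $Y=\pi(y)$, so that $X<Y\le X_1$. By Lemmas 11 and 7,
$$\text{every } z\le Y \text{ with } z\not\le X \text{ is tied in } Y.\tag{2}$$

*Step 3: steadiness.* Let $u$ be a clock of $x$. Suppose that some decoding of $\pi(u)$ from $X$ is not steady. Then $Y$, as a full path, has a loop $\lambda$ that is silent for a decoding of $\pi(u)$. Let $z$ result from $Y$ by deleting an edge whenever the last $L$ edges, including this one, form a factor of $\lambda\lambda\cdots$. Then $z\ge\pi(u)$, and this decoding of $z$ is not steady.

For large $L$ we have $z\not\le X$. Indeed, the decoding of $Y$ from $X_1$ is sensitive. Precede two witnessing paths by a path whose output is not a factor of $\lambda\lambda\cdots$. For large $L$, their incomparable outputs survive the deletion.

By (2) and Lemma 8, $[z,Y]$ is not an upper semilattice. But $u\le\pi^{-1}(z)\le y$, so $\pi^{-1}(z)$ is a clock of $y$. Then $[\pi^{-1}(z),y]$ is an upper semilattice, a contradiction.

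Now interleave any decodings from $X$ of a pair in $\mathcal Q$. The preimage of the result is a $\mathcal P$-bound below $x$, and hence a clock of $x$. So the pair of decodings is steady. By Lemma 11(1), the same holds for decodings of these pairs from $X_1$, and therefore from $Y$.

*Step 4: synchrony.* Let $D_1,D_2$ decode $\pi(u)$ from $Y$, and let $b$ be a binary word generic over $Y$. Let $W_i$ be $Y$ with $b(k)$ inserted when $D_i$ outputs its $k$-th letter. By Corollary 19(1) and Proposition 20, $u$ is tied in $\pi^{-1}(W_i)$.

Both $W_i$ are above $M=\operatorname{zip}(\pi(u),b)$. By (1), we have $y\equiv\operatorname{zip}(u,w)$. Fix a decoding of $u$ from $\pi^{-1}(M)$. Let $Z$ be $\pi^{-1}(M)$ with $w(n)$ inserted when $u(n+d)$ is decoded. For large $d$, synchrony gives $Z\le\pi^{-1}(W_i)$ for both $i$. Hence
$$Y,\ b\ \le\ \pi(Z)\ \le\ W_1,\ W_2 .$$

By (2) and Lemma 11, both $Y$ and $b$ are tied in each $W_i$. Fix decodings of $Y$ and $b$ from $\pi(Z)$. When the first has output a prefix $\sigma$ of $Y$, the second has output $|D_i\sigma|+O(1)$ letters. This holds for $i=1$ and for $i=2$, so $D_1,D_2$ are synchronous. Thus $\pi(u)$ is tied in $Y$, and hence in $X$. ∎

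## 8 Plain Degrees are Fixed

Fix an automorphism $\pi$ and a plain disjunctive binary word $A$. We show that $\pi^{-1}(A)\le A$.

In this section, binary words are identified with subsets of $\mathbb N$, and sets are compared modulo finite sets. We write $R+e$ for a translate, $R/a=\{n: an\in R\}$, and $\triangle$ for symmetric difference.

Choose sets $G_0,G_1,\dots$, each generic over $A$ and its predecessors. Let $\mathcal A$ be the countable family of sets arithmetical in $A$ and finitely many $G_i$. A tuple $\vec R$ from $\mathcal A$ is *admissible* if it is empty or $\operatorname{zip}(\vec R)$ is plain and disjunctive. Adding a set generic over $\vec R$ preserves admissibility. A set is *local* over $\vec R$ if it is a Boolean combination of residue classes and translates of members of $\vec R$.

Choose a pair of binary words $(g_1,g_2)$ generic over $\mathcal A$ and $\pi^{-1}(A)$. For $a\ge1$ and admissible $\vec R$, let $x_{a,\vec R}$ be the word whose $n$-th letter consists of
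$$\vec R(n),\qquad g_2(n),\qquad\text{and also } g_1(n/a) \text{ if } a\mid n.$$
This word is plain by Corollary 13, and $g_1,g_2$ are clocks of it. By Theorem 21, the words $t_i=\pi(g_i)$ are clocks of $\pi(x_{a,\vec R})$.

### From positions to slots

Choose a pair of sequences $m_1,m_2\in\mathbb N^{\mathbb N}$ generic over $A$ and all words $\pi(x_{a,\vec R})$. For fresh letters $c_1,c_2$, put
$$M_i=\prod_k t_i(k)\,c_i^{m_i(k)} .$$

Represent $\pi(x_{a,\vec R})$ by a full path, with decodings of $t_1,t_2$ that each output at most one letter per edge. Insert the run $c_i^{m_i(k)}$ after the edge that outputs $t_i(k)$. If two runs follow the same edge, put the run of $c_1$ first. We call the result $W$ an *inflation*, and the place of this run its *slot* $(i,k)$. Let $\overline W$ be $W$ with $c_1$ and $c_2$ identified.

An inflation is a generic padding, so $t_1,t_2$ are tied in $W$. By Theorem 21, Corollary 19(1) and Proposition 20, the words $g_1,g_2$ are tied in $\pi^{-1}(W)$. Hence, by Corollary 9, $\pi^{-1}$ preserves and reflects $\preceq$ on the words below $W$ that are above $t_1$ or $t_2$.

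For such a word $z$, call a slot *active* if an infinite run at this slot would make the decoding of $z$ produce infinite output. Let $\operatorname{Act}(z)$ be the set of active slots. A finite automaton reading $W$ recognises this set.

The loops silent for $t_1$, or for $t_2$, are exactly the loops inside runs. Therefore
$$z\preceq z'\iff \operatorname{Act}(z)\subseteq\operatorname{Act}(z').$$
Every set of slots recognised by a finite automaton has the form $\operatorname{Act}(z)$: output $t_1$ and copy the runs at these slots. So joins and meets for $\preceq$ correspond to unions and intersections.

Let $N$ be a word with a fixed decoding of $g_i$. A letter of $N$ lies in *gap* $n$ if exactly $n$ letters of $g_i$ have been output before it is read. Let $N|R$ be the interleaving of $g_i$ with the letters of $N$ in the gaps $n\in R$.

Suppose that $N\le\pi^{-1}(W)$ and that $B$ is local over $\vec R$. Put $R=B/a$ if $i=1$, and $R=B$ if $i=2$. Then
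$$N|(R+e)\le\pi^{-1}(W)\quad\text{for all large } e.\tag{3}$$
Indeed, the decodings of $N$ and $x_{a,\vec R}$ have synchronous copies of $g_i$. So a counter and boundedly many recently decoded letters of $x_{a,\vec R}$ decide whether the current gap lies in $R+e$. The same holds with $\overline W$ in place of $W$. We call the sets $R+e$ in (3) *available*. Periodic sets are always available.

**Lemma 22.** *On available sets, $R\mapsto\operatorname{Act}(\pi(N|R))$ preserves unions, intersections and the empty set.*

*Proof.* In $\pi^{-1}(W)$, the words $g_1$ and $g_2$ have the same silent loops. An occurrence of such a loop stays within one gap of $N$. The loop is silent for $N|R$ exactly when it is silent for $N$ or this gap is outside $R$. Hence $N|(R\cup Q)$ and $N|(R\cap Q)$ are a join and a meet of $N|R$ and $N|Q$ for $\preceq$. Finally, $N|\varnothing=g_i$. ∎

Fix $N_i=\pi^{-1}(M_i)$ and a decoding of $g_i$ from it. For available $R$, define
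$$\varphi_i(R)=\{k:(i,k)\in\operatorname{Act}(\pi(N_i|R))\}.$$
Since $\varphi_i(\mathbb N)=\mathbb N$, this map preserves all Boolean operations.

**Lemma 23.** *The set $\varphi_i(R)$ does not depend on the inflation in which $R$ is available.*

*Proof.* Let $T,T'$ decode $z=\pi(N_i|R)$ from two inflations, and let $E$ decode $t_i$ from $z$. Suppose that infinitely many slots $(i,k)$ are active for $T$ but not for $T'$. Take a late one, and let $m_i(k)$ grow along a suitable arithmetic progression, keeping all other runs.

The output of $T'$ is then a fixed word. By Lemma 7(1), $E$ produces infinitely many letters from it. The output of $T$ has arbitrarily long prefixes from which $E$ produces at most $k+O(1)$ letters. So the two outputs become incomparable. This contradicts the genericity of $(m_1,m_2)$. ∎

### Addresses of slots

For each $a$, fix a full path $J_a=\pi(x_{a,\varnothing})$ with decodings of $t_1,t_2$ as above. Call $k$ and $j$ *$a$-neighbours* if $t_1(k)$ and $t_2(j)$ are output at most $\Delta_a$ edges apart. By steadiness, we can choose $\Delta_a$ so that any two consecutive $k$ have a common neighbour, and likewise any two consecutive $j$.

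For each modulus $L$, almost every $k$ lies in $\varphi_i(r+L\mathbb N)$ for exactly one residue $r$. We denote it by $\rho_i^L(k)$.

**Lemma 24.** *For each $a$ there is a bounded integer function $d_a(k,j)$ with the following property. For every local $B$ and every large $e$, almost all $a$-neighbours satisfy*
$$k\in\varphi_1(B/a+e)\iff j\in\varphi_2\bigl(B+ae-d_a(k,j)\bigr).\tag{4}$$

*Proof.* Split the neighbours into finitely many classes according to the signed distance between the two outputs. It suffices to treat one class. By delaying one decoding, we obtain an inflation $V$ of $J_a$ in which the two runs of each pair in this class follow the same edge.

Let $S=\pi^{-1}(\overline V)$, with gaps defined by a decoding of $g_2$. While $\pi^{-1}(V)$ is read, let $n_1,n_2,n$ be the current gaps of $N_1,N_2,S$. By synchrony there is a constant $C$ with
$$|an_1-n|\le C,\qquad |n_2-n|\le C .$$

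Let $B_1,B_2$ be local over the same tuple $\vec R$, and put $R_1=B_1/a$ and $R_2=B_2$. Suppose that $|an_1-n_2|>2C$ whenever $n_1\in R_1$ and $n_2\in R_2$. We claim that, for large $e$, only finitely many pairs of our class satisfy
$$k\in\varphi_1(R_1+e)\quad\text{and}\quad j\in\varphi_2(R_2+ae).\tag{5}$$

Inflate $\pi(x_{a,\vec R})$ through a decoding of $J_a$, obtaining $W\ge V$ with $\overline W\ge\overline V$. Let $Q$ be the $C$-neighbourhood of $R_2+ae$. We have $M_i\preceq\overline V$, hence $N_i\preceq S$. Therefore
$$N_1|(R_1+e)\preceq S|(\mathbb N\setminus Q),\qquad N_2|(R_2+ae)\preceq S|Q .$$
The images under $\pi$ of the two right-hand sides have disjoint active sets, by Lemma 22. Both images are transducts of $\overline W$. There the runs at $(1,k)$ and $(2,j)$ form a single run, so each active set contains both slots or neither. This proves the claim.

Fix $L>4C$, and apply the claim to residue classes. For almost all pairs we get a unique integer $d_a(k,j)$ with
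$$|d_a(k,j)|\le2C,\qquad d_a(k,j)\equiv a\rho_1^L(k)-\rho_2^{aL}(j)\pmod{aL}.$$
Consider the pairs with given values $r,r',d$ of $\rho_1^L$, $\rho_2^{aL}$ and $d_a$. Take
$$R_1=(B/a)\cap(r-e+L\mathbb Z),\qquad R_2=\bigl((\mathbb N\setminus B)-d\bigr)\cap(r'-ae+aL\mathbb Z).$$
If $n_i\in R_i$ and $|an_1-n_2|\le 2C$, then $an_1=n_2+d$. This number would lie both inside and outside $B$. So the claim about (5) applies, and gives one implication of (4). Replacing $B$ by its complement gives the other. ∎

**Lemma 25.** *There are functions $\psi_1,\psi_2:\mathbb N\to\mathbb Z$ with bounded increments such that the following hold.*

1. *For each $L$, we have $\rho_i^L(k)\equiv\psi_i(k)\pmod L$ for almost all $k$.*
2. *For each $a$, we have $d_a(k,j)=a\psi_1(k)-\psi_2(j)$ for almost all $a$-neighbours.*
3. *For each local $B$, each large $e$, and almost all $k$,*
$$k\in\varphi_i(B+e)\iff k+1\in\varphi_i\bigl(B+e+\psi_i(k+1)-\psi_i(k)\bigr).$$

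*Proof.* Apply (4) with $a=1$ to two consecutive slots and a common neighbour. This defines bounded increments for which item 3 holds. Applied to residue classes, item 3 gives constants $\alpha_i^L$ with $\rho_i^L(k)\equiv\psi_i(k)+\alpha_i^L$ for almost all $k$.

Applied to residue classes, (4) gives $d_a(k,j)\equiv a\rho_1^L(k)-\rho_2^L(j)$ for almost all neighbours. So the integer
$$d_a(k,j)-a\psi_1(k)+\psi_2(j)$$
is eventually congruent to $a\alpha_1^L-\alpha_2^L$, for every $L$. It has bounded increments when the neighbours are listed lexicographically. Hence it is eventually equal to a constant $b_a$.

Add constants to $\psi_1,\psi_2$ so that $b_1=b_2=0$. Then $\alpha_1^L\equiv\alpha_2^L\equiv0$ for all $L$, and so every $b_a$ is $0$. ∎

We think of $\psi_i(k)$ as the address of the slot $(i,k)$. The next lemma shows that addresses cannot wander back and forth.

**Lemma 26.** *Either $\psi_1$ is bounded, or one of $\pm\psi_1$ is at bounded distance from a nondecreasing unbounded function. The same alternative holds for $\psi_2$.*

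*Proof.* The statement for $\psi_2$ follows from that for $\psi=\psi_1$ by Lemma 25(2). Let $\sigma_a(k)$ be the first $1$-neighbour of the first $a$-neighbour of $k$. This map is nondecreasing and unbounded, has bounded increments, and satisfies
$$\psi(\sigma_a k)=a\psi(k)+O_a(1).$$
After a change of sign, assume that $\psi$ is unbounded above. The function $H(k)=\max_{j\le k}\psi(j)$ satisfies the same equation. We must show that $H-\psi$ is bounded.

An *$(\epsilon,h)$-zigzag* is an increasing sequence of times at which $H\le h$, such that consecutive values of $\psi$ differ by at least $\epsilon h$. For fixed $\epsilon$ and large $h$, zigzags have bounded length. To see this, let $\tau(k)$ be the least $k'$ with $\sigma_2k'\ge k$. Summing a geometric series gives a constant $C>0$ such that, for all $r$ and $k$,
$$|\psi(\tau^rk)-2^{-r}\psi(k)|\le C,\qquad |H(\tau^rk)-2^{-r}H(k)|\le C .$$
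Choose $r$ with $3C\le 2^{-r}\epsilon h\le6C$. Then $\tau^r$ maps the zigzag injectively into the finite set where $H\le 6C/\epsilon+C$.

Suppose that $H-\psi$ is unbounded. Choose $k_0$ at which $H$ and $H-\psi$ are both large, and put $k_r=\sigma_2^rk_0$. Then $2^{-r}H(k_r)$ and $2^{-r}(H-\psi)(k_r)$ have positive limits $h_0$ and $\delta$.

Fix $n$, and let $r$ be large. At the times $\sigma_ak_r$ with $n\le a\le2n$, the values of $H$ increase strictly and are at most $h=3n2^rh_0$. At these times $H-\psi\ge n2^r\delta/2$. Between any two consecutive ones, insert a time at which $\psi$ attains the later value of $H$. This gives a $(\delta/(6h_0),h)$-zigzag of length $2n+1$. As $n$ is arbitrary, we have a contradiction. ∎

### The induced map on sets

Let $I$ be the set of positive integers if $\psi_1\to+\infty$, and the set of negative integers otherwise.

**Lemma 27.** *There is a map $R\mapsto R^*$ from $\mathcal A$ to the subsets of $I$, modulo finite sets, with the following properties. It preserves Boolean operations and residue classes, and it commutes with translations and with $R\mapsto R/a$. If $\psi_1\to+\infty$, then for local $B$, large $e$ and almost all $k$,*
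$$k\in\varphi_1(B+e)\iff\psi_1(k)-e\in B^*.\tag{6}$$

*Proof.* For local $B$ and $n\in I$ of large absolute value, put
$$n\in B^{*i}\iff k\in\varphi_i\bigl(B+\psi_i(k)-n\bigr).$$
If $\psi_i$ is bounded, take any sufficiently large $k$. Otherwise, take $k$ such that $\psi_i(k)-n$ lies in a fixed interval of large numbers, longer than the increments of $\psi_i$. By Lemmas 25(3) and 26, these choices affect only finitely many $n$.

Both maps commute with translations, and preserve Boolean operations on sets local over a common tuple. They preserve residue classes by Lemma 25(1). If $B$ and $B/a$ are local, then (4) and Lemma 25(2) give
$$(B/a)^{*1}=B^{*2}/a .$$
Taking $a=1$ shows that the two maps agree. We write $B^*$ for their common value, and (6) holds.

We extend this map by linearity. Suppose that $B_1\triangle\cdots\triangle B_s=\varnothing$, where the $B_j$ are local over possibly different tuples. Choose $G\in\mathcal A$ generic over all these tuples, and put $U_j=G\triangle B_1\triangle\cdots\triangle B_j$. Each $U_j$ is generic over the tuples. Hence $U_j$ and $B_{j+1}$ are local over a common admissible tuple, and
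$$U_{j+1}^*=U_j^*\triangle B_{j+1}^*.$$
As $U_s=U_0$, we get $B_1^*\triangle\cdots\triangle B_s^*=\varnothing$.

Every $R\in\mathcal A$ is the symmetric difference of two generic sets, $R\triangle G$ and $G$. So $*$ has a unique extension to $\mathcal A$ that preserves $\triangle$. It commutes with translations and with $R\mapsto R/a$, since these operations preserve $\triangle$ and genericity.

Finally, given $R$ and $Q$, choose $G$ generic over them and $G'$ generic over all three. Each of $R\triangle G$ and $G$ forms an admissible pair with each of $Q\triangle G'$ and $G'$. Distributivity gives $(R\cap Q)^*=R^*\cap Q^*$. ∎

**Lemma 28.** *We have $\psi_1\to+\infty$, and $R^*=R$ for all $R\in\mathcal A$.*

*Proof.* Let $P=\{2^r:r\in\mathbb N\}$ and $E=\{n:\lfloor\log_2n\rfloor\text{ is even}\}$. Since $E/2$ is the complement of $E$, the set $E^*$ is neither finite nor cofinite in $I$. As $P=E\triangle(E+1)$, the set $P^*$ is infinite.

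Like $P$, the set $P^*$ has finitely many odd members and satisfies $P^*/2=P^*$. So it is a nonempty finite union of sets $sP$ with $s\in I$ odd.

For each odd prime $p$, all members of $P$ are powers of $2$ modulo $p$. Since residue classes are preserved, each such $s$ is a power of $2$ modulo $p$. Thus $s=\pm1$, and $p=7$ excludes $-1$. Hence $I$ is positive and $P^*=P$.

For odd $s>0$, the set $sP$ is determined by $sP\subseteq s\mathbb N$ and $(sP)/s=P$. So $(sP)^*=sP$.

Given $R\in\mathcal A$, let $Q=\bigcup_{n\in R}(2n+1)P$. Each $Q\cap sP$ is $sP$ or empty. So $Q^*$ and $Q$ agree on almost all of $sP$, for every odd $s$. Also $Q/2=Q$, so there is a single threshold beyond which
$$n\in Q^*\iff 2n\in Q^*.$$
Consequently $Q^*$ and $Q$ agree on all odd numbers beyond this threshold. Since $R=(Q-1)/2$, we get $R^*=R$. ∎

**Theorem 29.** *Every automorphism fixes every plain degree.*

*Proof.* Let $x=x_{1,(A)}$, and let $W$ be an inflation of $\pi(x)$. By (6) and Lemma 28, for each large $e$ a finite automaton reading $W$ knows $A(\psi_1(k)-e)$ at almost every slot $(1,k)$.

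By Lemma 25(1), it also knows the increments of $\psi_1$. By Lemma 26, it can keep track of the distance from $\psi_1(k)$ to its running maximum. Using finitely many values of $e$, it outputs the new letters of $A$ whenever this maximum increases. Thus $A\le W$.

Since $A$ was a parameter for $(m_1,m_2)$, Lemma 11 gives $A\le\pi(x)$, that is, $\pi^{-1}(A)\le x$. Now $x$ is a padding of $A$ that is generic over $\pi^{-1}(A)$. Lemma 11 therefore gives $\pi^{-1}(A)\le A$. The same argument for $\pi^{-1}$ gives $\pi(A)\le A$. Hence $\pi(A)\equiv A$. ∎

## 9 All Degrees are Fixed

We first pass from plain words to all disjunctive words.

**Proposition 30.** *Every automorphism $\pi$ fixes every degree in $\mathfrak D$.*

*Proof.* Let $s$ be binary and disjunctive. Choose a pair of binary words $(g,h)$ generic over $s$ and $\pi^{-1}(s)$, and put $y=\operatorname{zip}(g,h,s)$.

By Lemma 11, no nonzero transduct of $g$ is below $s$, and so all of them are tied in $y$. Hence $y$ is $\mathcal P(g)$-free, by Corollary 19(1) with the empty padding. By Theorem 29, $\pi$ fixes $g$ and $\mathcal P(g)$. So $g$ is tied in $\pi(y)$ by Proposition 20.

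The words $\operatorname{zip}(g,h)$ and $\operatorname{zip}(g,h\triangle s)$ are generic transducts of $y$. They are fixed, so they lie below $\pi(y)$. Their copies of $g$ are decoded synchronously, which gives $s\le\pi(y)$. Thus $\pi^{-1}(s)\le y$, and Lemma 11 gives $\pi^{-1}(s)\le s$. The same holds for the inverse automorphism. ∎

For arbitrary words we need a substitute for Lemma 11.

**Lemma 31.** *Let $x$ and $z$ be infinite words, and let $g$ be generic over them.*

1. *If $z\le\operatorname{zip}(x,g)$, then $z\le x$.*
2. *Let the morphism $f$ map each letter of $g$ to a letter or to $\varepsilon$, with at least two different letters as images. Then every decoding of $f(g)$ from $\operatorname{zip}(x,g)$ is synchronous with $f$.*

*Proof.* In each case, let $T$ be a decoding with $q$ states. Fix a prefix $\sigma$ of $g$ such that $T$ decodes correctly for all generic words extending $\sigma$.

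(1) We may assume that $z$ is nonzero. Suppose that two extensions of $\sigma$ of equal length lead to the same state. Their outputs have equal length, since otherwise a common generic continuation would make $z$ ultimately periodic. So at most $q$ output lengths occur at any time.

Continue longer and longer prefixes of $g$ by a constant letter. If all resulting outputs were finite, more than $q$ lengths would occur at one late time. So one of these outputs is infinite, and equals $z$. This decodes $z$ from $x$.

(2) On an extension $\tau$ of $\sigma$, the output is a prefix of $f(\tau)$. Call the rest of $f(\tau)$ *pending*. As in (1), the time and the state determine the pending word. Let $2^r>q$. If a pending word were long enough, then $2^r$ continuations of length $r$ would have distinct pending words. So pending words have bounded length. ∎

*Proof of Theorem 1.* Let $\pi$ be an automorphism and $x$ any infinite word. Choose $g$ over the alphabet $\{0,1,2\}\times\{0,1\}\times\{0,1\}$, generic over $x$ and $\pi(x)$. We call the three components of a letter its *colour*, *mode* and *spare bit*. Put $y=\operatorname{zip}(x,g)$. By Proposition 30,
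$$g\le\pi(y),\qquad\text{and every disjunctive transduct of } \pi(y) \text{ is below } y.\tag{7}$$
Fix a decoding of $g$ from $\pi(y)$. Let $\ell(n)$ be the number of letters it reads while its last output is $g(n)$.

We claim that $\ell$ is bounded. Otherwise, choose $n_k\to\infty$ with $\ell(n_k)\to\infty$ such that the words $g$, centred at $n_k$, converge to a two-sided word. Choose a colour $j$ such that both tails of this limit contain infinitely many letters of other colours. Let $\epsilon$ be the mode at its centre.

Define a transduct $Z$ of $\pi(y)$ as follows. It outputs the colours of $g$. It also outputs an extra $j$ for every input letter read while the last decoded letter has mode $\epsilon$. On stretches of the other mode it copies the colours exactly, so $Z$ is disjunctive. By (7), $Z\le y$.

By Lemma 31(2), a decoding of $Z$ from $y$ outputs the colours other than $j$ with bounded delay, measured in such colours. By the choice of $j$, it must write the run of $j$ belonging to $n_k$ in boundedly many steps. But this run has length at least $\ell(n_k)$. This proves the claim.

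By (1), we now have $\pi(y)\equiv\operatorname{zip}(g,w_1,\dots,w_r)$ with binary words $w_i$. For each $i$ and each mode $\epsilon$, form a word whose $n$-th letter is the colour of $g(n)$ together with one bit. This bit is $w_i(n)$ if $g(n)$ has mode $\epsilon$, and the spare bit otherwise.

These words are disjunctive, so they are below $y$ by (7). By Lemma 31(2), they are decoded from $y$ with bounded delay. Combining them gives $\pi(y)\le y$.

Hence $\pi(x)\le\operatorname{zip}(x,g)$, and Lemma 31(1) gives $\pi(x)\le x$. Likewise $\pi^{-1}(x)\le x$. Therefore $\pi(x)\equiv x$. ∎

## 10 Future Work

The transducer degrees have no symmetry, although they lack joins and their reductions use only finite memory. Our description of $\mathfrak D$ counts degrees, and our proof uses generic words. This leaves the following questions.

**Q1.** Is $\mathfrak D$ first-order definable in the transducer degrees? Is the order biinterpretable with second-order arithmetic?

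**Q2.** Are the degrees of computable words, or of morphic words, rigid as orders in their own right?

**Q3.** Can the method be adapted to the degrees induced by two-way transducers?
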